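\documentclass{amsart}

\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\quot{/\!\!/}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\CCC{{\mathfrak C}}
\def\Div{{\rm div}}
\def\ord{{\rm ord}}
\def\Cl{{\rm Cl}}
\def\Pic{{\rm Pic}}
\def\Spec{{\rm Spec}}

\begin{document}

\title{Existence of categorical quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any action of an algebraic group on a variety with rational
singularities, we construct the universal invariant morphism.
Its target is a subset of the relative spectrum of a single sheaf of
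invariants, and failure of finite generation is the only obstruction
to its being a constructible set. In particular, every reductive group
action on a variety with finitely generated Cox ring has a categorical
quotient in Bia\l ynicki-Birula's category of dense constructible
subsets. We also determine the subtorus actions on toric varieties that
have a categorical quotient in the category of varieties, which solves a
problem of A'Campo-Neuen and Hausen.
\end{abstract}

\maketitle

\section*{Introduction}

The first notion of quotient in Geometric Invariant Theory~\cite{Mu}
is the {\em categorical quotient\/} of a $G$-variety $X$: an invariant
morphism $X \to Y$ through which every invariant morphism factors
uniquely. We address the question of when it exists.

The usual theory avoids this question by shrinking $X$ to an open subset
with a good quotient. These subsets are now well understood.
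Hausen~\cite{Ha} constructs those with quasiprojective or divisorial
quotient space from Weil divisors, and Zhang~\cite{Zh} has proved
Bia\l ynicki-Birula's conjectures on the reduction to a maximal torus.
Much less is known if one keeps all of $X$, or if $G$ is not reductive.

An example of A'Campo-Neuen and Hausen~\cite[Sec.~5]{AH3} shows what
to expect. Let $\KK^*$ act with the weights $1,1,0,-1$ on
$$
X = \bigl(\KK^2 \times (\KK^*)^2\bigr) \cup \bigl((\KK^*)^2 \times \KK^2\bigr).
$$
This action has no categorical quotient in the category of varieties.
The natural candidate is $(x_1x_4,x_2x_4,x_3) \colon X \to \KK^3$,
but its image misses two punctured coordinate axes and is not open.
Bia\l ynicki-Birula~\cite{BB} proposed to admit dense constructible
subsets of varieties as quotient spaces. We call a categorical quotient
in this larger category a {\em constructible quotient}.
Celik~\cite{Ce} showed that the above action has one.
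Arzhantsev, Celik and Hausen~\cite{ACH} obtained the same whenever
$\OO(X)^G$ is finitely generated and every invariant hypersurface is
the zero set of an invariant function. In these cases the quotient is
the image of $X$ in $\Spec\, \OO(X)^G$.

In general, there are far too few invariant functions. Our main result
says that they always suffice locally over the target of one suitable
invariant morphism. The group is arbitrary, and there is no condition on
the orbits; see Theorems~\ref{main}, \ref{criterion} and
Corollary~\ref{varcrit}:

\begin{introthm}
Let an algebraic group $G$ act on a normal variety $X$ having rational
singularities or a finitely generated divisor class group.
Then there is an invariant morphism $f \colon X \to Y$ to a variety such
that the canonical morphism
$$ p \colon X \to Y_f := \Spec_Y \bigl((f_*\OO_X)^G\bigr) $$
has the following properties.
\begin{enumerate}
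\item Every invariant morphism from $X$ to a variety is of the form
  $u \circ p$ with a morphism $u$ defined on an open neighbourhood
  of $p(X)$.
\item A constructible quotient exists if and only if $Y_f$ is of finite
  type near $p(X)$. In that case, it is $X \to p(X)$.
\item A categorical quotient exists in the category of varieties if and
  only if, in addition, $p(X)$ is open in such a neighbourhood.
\end{enumerate}
\end{introthm}

We prove this simultaneously for several classes of targets, among them
the quasiprojective varieties and the divisorial prevarieties
of~\cite{Ha}. The theorem turns the existence problem into an instance
of Hilbert's fourteenth problem. Known answers to the latter then give
Theorem~\ref{finite}:

\begin{introthm}
An action of an algebraic group $G$ on a normal variety $X$ has a
constructible quotient in each of the following cases.
\begin{enumerate}
\item $G$ is reductive, and $X$ has a finitely generated Cox ring.
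\item $G$ is reductive, and $X$ is an invariant open subset of a log
  terminal $G$-variety admitting a separated good quotient.
\item $X$ has rational singularities, and $\KK(X)^G$ has transcendence
  degree at most two.
\end{enumerate}
\end{introthm}

Thus, for example, every invariant open subset of a projective space, of
a flag variety or of a smooth affine variety has a constructible quotient
by a reductive group.

For the action of a subtorus on a toric variety, there is always a
{\em toric quotient}, which is universal for invariant toric
morphisms~\cite{AH1}. It is known to be categorical in the category of
varieties if the subtorus has codimension at most two~\cite{AH3},
or if it is weakly proper and of the expected dimension~\cite{AC}.
Existence was characterized for quasiprojective targets in~\cite{AH2}
and for divisorial targets in~\cite{AH4}. The case of arbitrary varieties
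is~\cite[Problem~7.1]{AH4}. We settle it in Theorem~\ref{toric}:

\begin{introthm}
Let $q \colon X \to X'$ be the toric quotient of a subtorus action on a
toric variety. Then $X \to q(X)$ is a constructible quotient.
The action has a categorical quotient in the category of varieties if and
only if $q$ is surjective.
\end{introthm}

Finally, the obstruction in the main theorem occurs already for the
simplest connected reductive group, see Proposition~\ref{example}:

\begin{introthm}
There is a $\KK^*$-action on a smooth quasiaffine variety of dimension
five that has no constructible quotient.
\end{introthm}

The main theorem is proved with Weil divisors. An invariant morphism $f$
singles out, at every $x \in X$, the group of invariant divisor classes
that are trivial over a neighbourhood of $f(x)$. We show that these
systems of groups satisfy the ascending chain condition, and we take an
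$f$ whose system is maximal. Locally over $Y$, the argument used
in~\cite{ACH} for factorial actions then applies. The chain condition
rests on finite generation of the N\'eron-Severi group, which plays a
comparable role in the work of W\l odarczyk~\cite{Wl} and
Benoist~\cite{Be} on maximal quasiprojective subsets.

Two questions remain open. We do not know whether the main theorem holds
for all normal varieties, and we do not treat algebraic spaces as targets.

\section{Invariant morphisms and invariant Weil divisors}

In this section, we attach groups of divisor classes to an invariant
morphism, and we show that some morphism makes all of them maximal at
once.

The ground field $\KK$ is algebraically closed and of characteristic zero.
A prevariety is an integral scheme of finite type over $\KK$, and a
variety is a separated prevariety. Points are $\KK$-rational unless we say
otherwise. In Sections~1 to~3, $G$ is an algebraic group, not necessarily
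affine or connected, acting on a normal variety~$X$.

\begin{definition}
A class $\CCC$ of prevarieties is {\em admissible\/} if
\begin{enumerate}
\item every member of $\CCC$ has an affine diagonal morphism,
\item $\CCC$ contains the projective varieties and is closed under
  products,
\item every prevariety admitting a quasiaffine morphism to a member of
  $\CCC$ belongs to $\CCC$.
\end{enumerate}
A {\em $\CCC$-morphism\/} is a $G$-invariant morphism $f \colon X \to Y$
with $Y \in \CCC$.
\end{definition}

The main example is the class of all varieties. Others are the
quasiprojective varieties, the divisorial prevarieties, and all
prevarieties with affine diagonal. We fix an admissible class $\CCC$.

\begin{lemma}\label{complement}
Let $f \colon X \to Y$ be a $\CCC$-morphism, and let $V \subset Y$ be an
affine open subset meeting $f(X)$. Then $X \setminus f^{-1}(V)$ is the
support of a reduced $G$-invariant Weil divisor.
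\end{lemma}

\begin{proof}
The inclusion $V \to Y$ is an affine morphism, because $Y$ has affine
diagonal. Hence so is $f^{-1}(V) \to X$. Therefore the complement is empty
or of pure codimension one. It is invariant because $f$ is.
\end{proof}

The only assumption we need on the action is the following one:

\smallskip
\noindent
(A) \emph{Every $G$-invariant rational map from $X$ to an abelian variety
is a morphism.}
\smallskip

The next lemma is well known; we include the short proof.

\begin{lemma}\label{condA}
Condition~{\rm (A)} holds if $X$ has rational singularities or if $\Cl(X)$
is finitely generated.
\end{lemma}

\begin{proof}
Suppose that $\Cl(X)$ is finitely generated. Then so is the Picard group
of a smooth projective variety $X'$ birational to $X$. Hence the divisible
group $\Pic^0(X')$ is trivial, and every rational map from $X$ to an
abelian variety is constant.

Suppose that $X$ has rational singularities, and let
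$\rho \colon X' \to X$ be a resolution by a projective morphism.
By Weil's extension theorem, a rational map to an abelian variety $A$
gives a morphism $\beta \colon X' \to A$. Consider a smooth projective
curve $C$ mapping into a fibre $\rho^{-1}(x)$. For an affine neighbourhood
$U$ of $x$ we have $H^1(\rho^{-1}(U),\OO) = 0$. So the differential
$H^1(A,\OO) \to H^1(C,\OO)$ of $\Pic^0(A) \to \Pic^0(C)$ vanishes.
Thus this homomorphism and its dual are zero, and $C \to A$ is constant.
Consequently, $\beta$ is constant on the fibres of $\rho$, which are
connected, and it descends to $X$.
\end{proof}

\begin{definition}
Let $\Cl_G(X)$ be the group of $G$-invariant Weil divisors on $X$ modulo
the divisors of nonzero functions in $\KK(X)^G$.
For a $\CCC$-morphism $f \colon X \to Y$ and $x \in X$, let
$$ P_f(x) \subset \Cl_G(X) $$
be the subgroup of classes having a representative that is zero on
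$f^{-1}(V)$ for some open neighbourhood $V$ of $f(x)$.
We call $f$ {\em maximal\/} if $P_{f'}(x) \subset P_f(x)$ holds for all
$\CCC$-morphisms $f'$ and all $x \in X$.
\end{definition}

For every class $c$, the set $\{x \in X;\; c \in P_f(x)\}$ is open.
If $f$ factors through $f'$, then $P_f(x) \subset P_{f'}(x)$.
In particular, if $f$ is maximal, then so is $(f,f')$ for every
$\CCC$-morphism $f'$.

The group $\Cl_G(X)$ need not be finitely generated. However, its
continuous part can be absorbed by a single morphism:

\begin{proposition}\label{albanese}
Assume~{\rm (A)}. Then there are an invariant morphism
$\alpha \colon X \to A$ to an abelian variety and a subgroup
$C_0 \subset \Cl_G(X)$ such that $\Cl_G(X)/C_0$ is finitely generated and
$C_0 \subset P_\alpha(x)$ holds for all $x \in X$.
\end{proposition}

\begin{proof}
By Rosenlicht's theorem~\cite{Ro}, a dense invariant open subset
$X_0 \subset X$ has a geometric quotient $\pi \colon X_0 \to Y_0$, and
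$\KK(Y_0) = \KK(X)^G$. After shrinking, $\pi$ is smooth and $Y_0$ is open
in a smooth projective variety $Y_1$. Let $Y_1 \to A$ be its Albanese
map. By~(A), the composition $X_0 \to A$ extends to an invariant morphism
$\alpha \colon X \to A$.

Let $C_0$ consist of the classes of the divisors $\alpha^*E$, where $E$ is
a divisor on $A$ whose support does not contain $\alpha(X)$.
If $h$ is an equation for $E$ on a neighbourhood $V$ of $\alpha(x)$, then
$\alpha^*h$ is a nonzero invariant rational function, and
$\alpha^*E - \Div(\alpha^*h)$ is zero on $\alpha^{-1}(V)$.
This shows $C_0 \subset P_\alpha(x)$.

The invariant divisors on $X_0$ are generated by the reduced divisors $D$
whose components are permuted transitively by $G$. The support of such a
$D$ is $\pi^{-1}(D')$ with $D' \subset Y_0$ closed and irreducible.
Since $\pi$ is smooth, $D'$ is a prime divisor and $D = \pi^*D'$.
Thus $\Cl_G(X_0) = \Cl(Y_0)$.

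The kernel of the restriction $\Cl_G(X) \to \Cl(Y_0)$ is represented by
divisors supported in $X \setminus X_0$, so it is finitely generated.
Since $\Pic^0(A) \to \Pic^0(Y_1)$ is an isomorphism, the image of $C_0$ in
$\Cl(Y_0)$ contains that of $\Pic^0(Y_1)$. Now $\Pic(Y_1) \to \Cl(Y_0)$ is
surjective, and $\Pic(Y_1)/\Pic^0(Y_1)$ is finitely generated.
The assertion follows.
\end{proof}

Let $\Gamma$ be an abelian group. By an {\em open system\/} in $\Gamma$ we
mean a family of subgroups $P(x) \subset \Gamma$, $x \in X$, such that
$\{x;\; c \in P(x)\}$ is open for every $c \in \Gamma$.
We order open systems by pointwise inclusion.

\begin{lemma}\label{acc}
If $\Gamma$ is finitely generated, then every ascending chain
$P_1 \subset P_2 \subset \ldots$ of open systems in $\Gamma$ becomes
stationary.
\end{lemma}

\begin{proof}
Otherwise, there is a minimal closed subset $Z \subset X$ on which the
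chain does not become stationary. It is nonempty and irreducible.
Any two nonempty open subsets of $Z$ meet, and hence
$$ \Gamma_i := \bigcup_{x \in Z} P_i(x) $$
is a subgroup of $\Gamma$. Choose $k$ with $\Gamma_i = \Gamma_k$ for all
$i \ge k$, and choose generators $c_1, \ldots, c_r$ of $\Gamma_k$.
The $x \in Z$ with $c_1, \ldots, c_r \in P_k(x)$ form a nonempty open
subset $Z' \subset Z$. For $x \in Z'$ and $i \ge k$ we have
$P_i(x) = \Gamma_k$. On $Z \setminus Z'$ the chain becomes stationary by
minimality of $Z$. This is a contradiction.
\end{proof}

\begin{proposition}\label{maximal}
Assume~{\rm (A)}. Then there is a maximal $\CCC$-morphism.
\end{proposition}

\begin{proof}
Take $\alpha$ and $C_0$ as in Prop.~\ref{albanese}, and consider the
$\CCC$-morphisms $f$ through which $\alpha$ factors. Each of them defines
an open system $P_f/C_0$ in $\Cl_G(X)/C_0$. By Lemma~\ref{acc}, we can
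choose $f$ such that its system is a maximal element among these systems.
For any $\CCC$-morphism $f'$, the morphism $(f,f')$ is again one of those
considered, and its system contains that of $f$. Hence
$P_{f'} \subset P_{(f,f')} = P_f$.
\end{proof}

\section{Construction of the quotient}

We now show that a maximal morphism determines the categorical quotient.
As in~\cite[Sec.~2]{ACH}, we use {\em spaces with functions}, that is,
topological spaces with a sheaf of $\KK$-valued functions. Morphisms are
the continuous maps respecting these sheaves. Prevarieties form a full
subcategory. Any set $S$ of points of a $\KK$-scheme is a space with
functions: it carries the induced topology and the functions that are
locally restrictions of regular ones.

A {\em constructible $\CCC$-space\/} is a space with functions isomorphic
to a constructible subset of a member of $\CCC$. A
{\em constructible $\CCC$-quotient\/} is a categorical quotient in the
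category of these spaces. If $\CCC$ is the class of varieties, this is the
constructible quotient of the introduction.

\begin{construction}\label{constr}
Let $f \colon X \to Y$ be a $\CCC$-morphism. In a domain, taking invariants
commutes with localization at invariant elements. Hence $(f_*\OO_X)^G$ is a
quasicoherent $\OO_Y$-algebra. Let
$$ p \colon X \to Y_f := \Spec_Y\bigl((f_*\OO_X)^G\bigr) $$
be the canonical morphism, and let $Q_f := p(X)$, regarded as a space with
functions.

We call a nonempty open subset $U \subset X$ {\em $f$-basic\/} if
$$ U = \{x \in f^{-1}(V);\; b(x) \ne 0\} $$
with $V \subset Y$ affine and open and $b \in \OO(f^{-1}(V))^G$.
The corresponding schemes $\Spec\,\OO(U)^G$ form a basis of open subsets
of $Y_f$, and $U$ is the preimage of $\Spec\,\OO(U)^G$ under $p$.
The scheme $Y_f$ is integral and quasicompact, it is separated if $Y$ is,
and the rings $\OO(U)^G = \OO(U) \cap \KK(X)^G$ are Krull domains.
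The local ring of $Y_f$ at $p(x)$ is also that of $Q_f$, and equals
$$
R_x := \bigcup_{U \ni x} \OO(U)^G \; \subset \; \KK(X)^G,
$$
where $U$ runs through the $f$-basic neighbourhoods of $x$.
\end{construction}

Maximality enters through the following observation.

\begin{lemma}\label{key}
Let $f$ be a maximal and $f' \colon X \to Y'$ an arbitrary
$\CCC$-morphism. Then, for every open $V' \subset Y'$, the set
$f'^{-1}(V')$ is a union of $f$-basic sets. In particular,
$f'^*\OO_{Y',f'(x)} \subset R_x$ holds for all $x \in X$.
\end{lemma}

\begin{proof}
We may assume that $V'$ is affine. Let $x \in f'^{-1}(V')$.
By Lemma~\ref{complement}, the complement of $f'^{-1}(V')$ is the support
of a reduced invariant divisor $D$. The class of $D$ lies in $P_{f'}(x)$,
and hence in $P_f(x)$. So there are an affine neighbourhood $V$ of $f(x)$
and a nonzero $b \in \KK(X)^G$ such that $D = \Div(b)$ holds on
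$f^{-1}(V)$. By normality, $b$ is regular on $f^{-1}(V)$. The $f$-basic
set defined by $V$ and $b$ is $f^{-1}(V) \cap f'^{-1}(V')$, and it
contains $x$.
\end{proof}

\begin{theorem}\label{main}
Assume~{\rm (A)}. Then a maximal $\CCC$-morphism $f$ exists, and for any
such $f$ the following holds.
\begin{enumerate}
\item For every $\CCC$-morphism $f' \colon X \to Y'$, there is a unique
  morphism $u \colon Q_f \to Y'$ with $f' = u \circ p$.
\item If $Y'$ is separated, then $u$ extends to a morphism of schemes
  defined on an open neighbourhood of $Q_f$ in $Y_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence of $f$ is Prop.~\ref{maximal}. By Lemma~\ref{key}, $X$ is covered
by $f$-basic sets $U$ each of which is mapped by $f'$ into an affine open
$V' \subset Y'$. The homomorphism $\OO(V') \to \OO(U)^G$ defines a morphism
$$ u_U \colon \Spec\,\OO(U)^G \to V' $$
with $u_U \circ p = f'$ on $U$. Each $U$ is a union of fibres of $p$.
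Thus $f' = u \circ p$ holds with a unique map $u \colon Q_f \to Y'$.
This map is locally the restriction of some $u_U$, so it is a morphism.

Any two of the $u_U$ agree at the generic point of the integral scheme
$Y_f$. If $Y'$ is separated, they therefore agree wherever both are
defined, which gives~(ii).
\end{proof}

By Lemma~\ref{key}, the basic sets of two maximal morphisms generate the
same topology on $X$ and give the same rings $R_x$. Hence
$X \to Q_f$ does not depend on the choice of the maximal morphism $f$.
It remains to decide when $Q_f$ is algebraic.

\begin{theorem}\label{criterion}
Let $f \colon X \to Y$ be a maximal $\CCC$-morphism.
Then the following statements are equivalent.
\begin{enumerate}
\item There is a constructible $\CCC$-quotient for the action of $G$ on $X$.
\item Every $R_x$, $x \in X$, is a localization of a finitely generated
  $\KK$-algebra.
\item Some open neighbourhood of $Q_f$ in $Y_f$ is of finite type
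  over $\KK$.
\end{enumerate}
If they hold, then $p \colon X \to Q_f$ is the constructible
$\CCC$-quotient.
\end{theorem}

\begin{proof}
Assume~(i), and let $\pi \colon X \to S$ be the quotient, where
$S \subset Z$ is constructible and $Z \in \CCC$. For~(ii), it suffices to
show $\pi^*\OO_{Z,\pi(x)} = R_x$. The inclusion ``$\subset$'' is
Lemma~\ref{key}.

Conversely, an element of $R_x$ is a fraction $a/b$ with
$a,b \in \OO(f^{-1}(V))^G$ and $b(x) \ne 0$, where $V$ is an affine
neighbourhood of $f(x)$. The sheaf $(f_*\OO_X)^G$ is the union of its
coherent subsheaves. Hence it has a subalgebra $\mathcal{B}$ of finite
type with $a,b \in \mathcal{B}(V)$. Then $Y' := \Spec_Y(\mathcal{B})$
belongs to $\CCC$, and $a/b$ is the pullback of a germ under the invariant
morphism $X \to Y'$. This morphism factors through $\pi$, and therefore
$a/b \in \pi^*\OO_{Z,\pi(x)}$.

Assume~(ii). Let $U$ be an $f$-basic neighbourhood of $x$, and set
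$B := \OO(U)^G$. There is a finitely generated subalgebra $B' \subset B$
whose local ring at the image $z \in \Spec\,B'$ of $x$ equals $R_x$.
Since $B$ is normal, we may take $B'$ to be normal. The elements of $B$ are
rational functions on $\Spec\,B'$, and they have no poles along prime
divisors through $z$.

Suppose that the generic point of a prime divisor $E \subset \Spec\,B'$ is
the image of a scheme point $\xi \in U$. The intersection of $\OO_{U,\xi}$
with the fraction field of $B'$ dominates the valuation ring of $E$, so it
equals that ring. Thus the elements of $B$ have no pole along $E$ either.
As $U \to \Spec\,B'$ is dominant, only finitely many prime divisors remain,
and none of them contains $z$. Choose $s \in B'$ vanishing on them with
$s(z) \ne 0$. Then $B_s = B'_s$. So $Y_f$ is of finite type near $p(x)$,
and~(iii) follows because $X$ is quasicompact.

Assume~(iii). The neighbourhood in question is a prevariety which is
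quasiaffine over $Y$, so it belongs to $\CCC$. By Chevalley's theorem,
$Q_f$ is constructible in it. Theorem~\ref{main}~(i), whose proof uses only
maximality of $f$, shows that $X \to Q_f$ is a constructible
$\CCC$-quotient.
\end{proof}

\begin{corollary}\label{varcrit}
Let $f$ be a maximal $\CCC$-morphism. There is a categorical quotient in
the category $\CCC$ if and only if the statements of
Theorem~\ref{criterion} hold and $Q_f$ is a prevariety. If $Q_f$ is given
as a dense constructible subset of some $Z \in \CCC$, the last condition
means that $Q_f$ is open in $Z$.
\end{corollary}

\begin{proof}
A dense subset of $Z$ has the same local rings as $Z$. If it is a
prevariety, then its inclusion is therefore a local isomorphism, so it is
open and belongs to $\CCC$. This proves the supplement and the ``if''
part.

Let $\pi \colon X \to S$ be a categorical quotient in $\CCC$. If some point
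$s$ were not in the image, the universal property would give a morphism
$S \to S \setminus \{s\}$ compatible with $\pi$. By uniqueness it would be
the identity, which is absurd. So $\pi$ is surjective. Then it is also a
constructible $\CCC$-quotient, and $S \cong Q_f$ by
Theorem~\ref{criterion}.
\end{proof}

\section{Existence of constructible quotients}

In this section, we verify the finiteness condition of
Theorem~\ref{criterion} for several classes of actions.
For a Weil divisor $D$ on a normal variety $Z$, set
$$ R(Z,D) := \bigoplus_{n \ge 0} \Gamma(Z,\OO_Z(nD)). $$
If $D$ is effective, then the algebra of regular functions on the
complement of its support is a homomorphic image of $R(Z,D)$.

We say that $Z$ has a {\em finitely generated Cox ring\/} if some finitely
generated group $\Lambda$ of Weil divisors maps onto $\Cl(Z)$ and the
algebra $\bigoplus_{D \in \Lambda} \Gamma(Z,\OO_Z(D))$ is finitely
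generated. We use that $R(Z,D)$ is finitely generated for every Weil
divisor $D$ in the following two situations:
\begin{itemize}
\item $Z$ has a finitely generated Cox ring. This follows from finite
  generation of Veronese subalgebras, see~\cite[Sec.~1.1.2]{ADHL}.
\item $Z$ is affine and log terminal. This is a consequence
  of~\cite{BCHM}, see~\cite{Ko}.
\end{itemize}

\begin{theorem}\label{finite}
The action of $G$ on $X$ has a constructible $\CCC$-quotient in each of
the following cases.
\begin{enumerate}
\item $G$ is reductive, and $X$ has a finitely generated Cox ring.
\item $G$ is reductive, and $X$ is an invariant open subset of a log
  terminal $G$-variety $Z$ having a good quotient
  $\pi \colon Z \to Z \quot G$ with $Z \quot G \in \CCC$.
\item Condition~{\rm (A)} holds, and $\KK(X)^G$ has transcendence degree
  at most two.
\item $X$ has a finitely generated Cox ring, and $G$ is the unipotent
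  radical of a parabolic subgroup of a connected reductive group $G'$
  acting on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Log terminal singularities are rational~\cite[Thm.~5.22]{KM}.
So, by Lemma~\ref{condA}, there is a maximal $\CCC$-morphism
$f \colon X \to Y$ in all cases. By Theorem~\ref{criterion}, it suffices to
find, for every $x \in X$, an affine neighbourhood $V$ of $f(x)$ such that
$\OO(U)^G$ is finitely generated, where $U := f^{-1}(V)$.

In case~(i), take any $V$. By Lemma~\ref{complement}, $X \setminus U$ is
the support of an effective invariant divisor $D$. Hence $\OO(U)$ is
finitely generated. It is a rational $G$-algebra, and Hilbert's finiteness
theorem applies.

In case~(ii), we replace $f$ with $(f,\pi\vert_X)$, so that $\pi\vert_X$
factors through $f$. Choose $V$ such that it maps into an affine open
$B \subset Z \quot G$. Then $U$ is open in the affine log terminal variety
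$Z' := \pi^{-1}(B)$. Let $D$ be the union of the components of codimension
one of $Z' \setminus U$. By normality, $\OO(U) = \OO(Z' \setminus D)$.
This algebra is finitely generated, and we conclude as before.

In case~(iii), take any $V$. By the Jouanolou-Thomason
lemma~\cite[Prop.~4.4]{We}, there is a smooth affine variety $U'$ which is
a torsor under a vector bundle over the smooth locus of $U$. Then
$\OO(U)^G = \OO(U') \cap \KK(X)^G$. Zariski's theorem~\cite{Za} says that a
normal affine $\KK$-algebra meets every subfield of its fraction field of
transcendence degree at most two over $\KK$ in a finitely generated
algebra.

In case~(iv), take $V$ and $D$ as in case~(i). By the existence and
uniqueness statements of~\cite[Sec.~1]{Ha}, a positive multiple $kD$ has a
$G'$-linearization, and its restriction to $G$ is the canonical one.
Thus the natural $G$-action on $R(X,kD)$ extends to a rational $G'$-action
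by algebra automorphisms. By Grosshans' theorem~\cite{Gr}, every finitely
generated rational $G'$-algebra has a finitely generated algebra of
$G$-invariants. Finally, $\OO(U)^G$ is a homomorphic image of $R(X,kD)^G$.
\end{proof}

For a smooth ambient variety, the quotient has a simple description: one
adds a small set to $X$ and then takes a good quotient.

\begin{corollary}
Let a reductive group $G$ act on a smooth variety $Z$ with a separated good
quotient, and let $X \subset Z$ be a nonempty invariant open subset.
Then there is an invariant open subset $X \subset \Omega \subset Z$, with
$\Omega \setminus X$ of codimension at least two, having a separated good
quotient $q \colon \Omega \to \Omega \quot G$ such that $X \to q(X)$ is
the constructible quotient of $X$.
\end{corollary}

\begin{proof}
Let $\CCC$ be the class of varieties, and use the notation of case~(ii) of
the preceding proof. Since $Z$ is smooth, the invariant open set
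$Z' \setminus D$ is affine, so it equals $\Spec\,\OO(U)$. Hence
$\Omega := \Spec_Y(f_*\OO_X)$ is a variety, and the inclusions
$Z' \setminus D \subset Z$ glue to a birational local isomorphism
$\Omega \to Z$. As $\Omega$ is separated, this is an open embedding.
By construction, $\Omega \setminus X$ has codimension at least two, and
$\Omega \to Y_f$ is a good quotient.
\end{proof}

\section{Subtorus actions on toric varieties}

In this section, $\CCC$ is the class of all varieties, $X$ is a normal
toric variety with big torus $T$, and $G \subset T$ is a subtorus.
Let $M$ be the character lattice of $T$, and write $\chi^m$ for the
rational function given by $m \in M$. We fix a maximal $\CCC$-morphism $f$,
which exists because $\Cl(X)$ is finitely generated.

The morphism $f$ need not be toric. Nevertheless, the rings $R_x$ of
Construction~\ref{constr} are determined by the monoids
$$ S_x := \{m \in M;\; \chi^m \in R_x\}. $$

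\begin{lemma}\label{monomial}
The ring $R_x$ is the localization of $\KK[S_x]$ at the ideal of functions
vanishing at $x$. Only finitely many monoids $S_x$ occur, and each is the
intersection of $M$ with a rational polyhedral cone.
\end{lemma}

\begin{proof}
Let $U$ be an $f$-basic neighbourhood of $x$ and $0 \ne g \in \OO(U)^G$.
Write $g = a/b$ with coprime Laurent polynomials $a,b \in \KK[M]$.
We claim that $\chi^m/b \in \OO(U)^G$ holds for every monomial $\chi^m$
occurring in $a$ or in $b$.

An element of $G$ multiplies $a$ and $b$ by the same unit of $\KK[M]$.
This unit is a constant, because the set of monomials of $b$ is preserved.
Hence all monomials of $a$ and $b$ restrict to the same character of $G$,
and $\chi^m/b$ is invariant.

Now let $E$ be a prime divisor meeting $U$. If $E$ meets $T$, then
$\ord_E(b) = 0$, because $a,b$ are coprime and $g$ has no pole along $E$.
If $E$ is $T$-invariant, then the order of a Laurent polynomial along $E$
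is the least order of its monomials. This gives
$$ \ord_E(\chi^m/b) \; \ge \; \min(0,\ord_E(g)) \; = \; 0, $$
and the claim follows.

The constant $1$ is a linear combination of the $\chi^m/b$, where $\chi^m$
occurs in $b$. So one of them, say $\chi^{m_0}/b$, is a unit of the local
ring $R_x$. Then $a/\chi^{m_0}$ and $b/\chi^{m_0}$ lie in $\KK[S_x]$, and
the second one does not vanish at $x$. This proves the first assertion.

For the second, choose $U$ such that it meets as few $T$-invariant prime
divisors as possible. Then $S_x$ consists of the $m$ such that $\chi^m$ is
trivial on $G$ and has nonnegative order along these divisors.
\end{proof}

\begin{theorem}\label{toric}
Let $q \colon X \to X'$ be the toric quotient for the action of $G$.
\begin{enumerate}
\item The map $q \colon X \to q(X)$ is a constructible quotient.
\item The action has a categorical quotient in the category of varieties
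  if and only if $q$ is surjective. In that case, $q$ is this quotient.
\end{enumerate}
\end{theorem}

\begin{proof}
We build a toric variety from the monoids $S_x$ and identify it with $X'$
afterwards. All rings $R_x$ have the fraction field $\KK(Y_f)$.
By Lemma~\ref{monomial}, all $S_x$ therefore generate the same sublattice
$M' \subset M$. Let $N'$ be its dual lattice. Then
$S_x = \sigma_x^\vee \cap M'$ with a strictly convex rational cone
$\sigma_x \subset N'_\QQ$. Let $\Sigma$ be the finite set of all faces of
the cones $\sigma_x$.

We show that $\Sigma$ is a fan. If $m \in S_x$ and $\chi^m(x) \ne 0$, then
$-m \in S_x$. Hence the point of $\Spec\,\KK[S_x]$ defined by $x$ lies in
the closed orbit. For a face $\tau$ of $\sigma_x$, let $R_\tau$ be the
local ring at the generic point of the orbit belonging to $\tau$.
It is a localization of $R_x$, and thus the local ring of a scheme point of
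$Y_f$. For a lattice vector $v$ in the relative interior of $\tau$, the
ring $R_\tau$ is dominated by the ring of the valuation
$$
\sum c_m\chi^m \; \mapsto \; \min\{\langle m,v \rangle;\; c_m \ne 0\}.
$$
Since $Y_f$ is separated, a valuation has at most one centre on it.
So, if the relative interiors of $\tau,\tau' \in \Sigma$ meet, then
$R_\tau = R_{\tau'}$. Comparing the monomials in these rings gives
$\tau = \tau'$. Hence $\Sigma$ is a fan.

Let $X_\Sigma$ be the associated toric variety. The inclusion
$M' \subset M$ defines a dominant invariant rational map $q$ from $X$ to
$X_\Sigma$. It is a toric morphism, because $\KK[S_x] \subset \OO_{X,x}$
holds for all $x$. Moreover, Lemma~\ref{monomial} says
$$ q^*\OO_{X_\Sigma,q(x)} = R_x. $$
Note also that $q(X)$ meets the closed orbit of each of the affine charts
$\Spec\,\KK[S_x]$. Thus $X_\Sigma$ is the only $T$-invariant open subset
containing $q(X)$.

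Let $f' \colon X \to Y'$ be an invariant morphism to a variety.
By Lemma~\ref{key}, we have
$f'^*\OO_{Y',f'(x)} \subset q^*\OO_{X_\Sigma,q(x)}$ for all $x$.
Hence $f' = u \circ q$ with a rational map $u$ from $X_\Sigma$ to $Y'$
which is defined at every point of $q(X)$. Therefore $X \to q(X)$ is a
constructible quotient. If $f'$ is toric, then the domain of $u$ is
$T$-invariant, so $u$ is a toric morphism on all of $X_\Sigma$.
Thus $q$ is the toric quotient, and~(i) is proved.

By Cor.~\ref{varcrit}, a categorical quotient exists among varieties if and
only if $q(X)$ is open in $X_\Sigma$. As $q(X)$ is $T$-invariant, this
means $q(X) = X_\Sigma$.
\end{proof}

The fan $\Sigma$ is computed by the algorithm of~\cite{AH1}. The morphism
$q$ is surjective precisely when the relative interior of every cone of
$\Sigma$ meets the image of the support of the fan of $X$.
So the criterion is a finite combinatorial test.

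\section{An action without constructible quotient}

We conclude with a smooth example in which the space $Q_f$ is not
constructible. It is built from Zariski's non finitely generated section
ring.

Choose twelve points on a smooth plane cubic such that their sum minus four
times a line section is not a torsion class on the cubic. Let
$I \subset \KK[x_0,x_1,x_2]$ be the ideal of the corresponding twelve lines
in $\KK^3$. Write $I^{(m)}_d$ for the space of forms of degree $d$ having
multiplicity at least $m$ at all twelve points; for $m \le 0$ this is no
condition. With two further variables $e$ and $t$, set
$$ A := \bigoplus_{n \ge 0} I^{(n)}_{4n}\, e^{-n}t^n. $$
By Zariski's example~\cite[Sec.~2.3.A]{La}, the algebra $A$ is not finitely
generated.

Let $W$ be the complement of the zero set of $x_0,x_1,x_2,e$ in the
spectrum of the extended Rees algebra $\KK[x_0,x_1,x_2,e,Ie^{-1}]$.
The subset $e \ne 0$ of $W$ is $\KK^3 \times \KK^*$. The part of $W$ lying
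over $\KK^3 \setminus \{0\}$ is the deformation to the normal bundle of the
twelve punctured lines. Hence $W$ is quasiaffine, the morphism
$e \colon W \to \KK$ is smooth and surjective, and
$$ \OO(W) = \bigoplus_{d \ge 0,\; m \in \ZZ} I^{(m)}_d\, e^{-m}. $$
Set $X := W \times \KK$, with coordinate $t$ on the second factor.
This is a smooth quasiaffine variety of dimension five. The torus
$T := (\KK^*)^2$ acts on $X$ such that the $x_i$, $e$ and $t$ have the
weights $(1,0)$, $(0,1)$ and $(-4,1)$ respectively. Then $\OO(X)^T = A$.

\begin{proposition}\label{example}
Let $G$ be $\KK^* \times \{1\}$ or $T$. Then the action of $G$ on $X$ has
no constructible quotient.
\end{proposition}

\begin{proof}
Suppose that $\pi \colon X \to S$ is one, where $S$ is a constructible
subset of a variety $Z$. We first show that $\pi(w,0)$ depends only on
$e(w)$. For $e(w) \ne 0$ this holds because $\KK^* \times \{1\}$ contracts
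$\KK^3$ to the origin. The fibre product $W \times_\KK W$ is flat over
$\KK$, so its subset $e \ne 0$ is dense. Since $Z$ is separated,
$\pi(w,0) = \pi(w',0)$ holds on the whole fibre product.

Let $s \in S$ be the image of the set $e = t = 0$, and let $h$ be the
pullback of a regular function on an open neighbourhood $V \subset Z$
of $s$. The open subset $\pi^{-1}(V) \cap (W \times \{0\})$ of $W$ is a
union of fibres of $e$ and contains the zero fibre. So it contains the set
$c(e) \ne 0$ for some polynomial $c$ with $c(0) \ne 0$.

Expand $h$ as a power series in $t$. The coefficient of $t^n$ lies in
$\OO(W)_{c(e)}$, and by invariance it is homogeneous of degree $4n$ in the
$x_i$. Expanding also $1/c(e)$ as a power series in $e$, we obtain
$$
h = \sum_{n \ge 0} \sum_{m \in \ZZ} h_{m,n}\, e^{-m}t^n
\; \in \; \KK[x_0,x_1,x_2]((e))[[t]],
\qquad h_{m,n} \in I^{(m)}_{4n}.
$$
In particular, all terms $h_{n,n}e^{-n}t^n$ belong to $A$.

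By the universal property, $A$ is contained in the noetherian ring
$R := \pi^*\OO_{Z,s}$. Let $A_+ \subset A$ be the ideal spanned by the
elements of positive degree in $t$. Then $A_+R$ is generated by finitely
many homogeneous $a_1, \ldots, a_r \in A_+$. Given $a \in A_+$ homogeneous
of degree $n$, write $a = \sum h_ia_i$ with $h_i \in R$, and compare the
coefficients of $e^{-n}t^n$. This replaces each $h_i$ with an element
of $A$. Hence $a_1, \ldots, a_r$ generate the ideal $A_+$, and therefore
they generate the algebra $A$. This is a contradiction.
\end{proof}

The variety $X$ is an invariant open subset of a normal affine
$G$-variety. So log terminality cannot be weakened to normality in
Theorem~\ref{finite}~(ii). Moreover, $\KK(X)^T$ has transcendence degree
three, so the bound in Theorem~\ref{finite}~(iii) is sharp.

\begin{remark}
The last example of~\cite[Sec.~4]{ACH} leaves open whether Roberts' action
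of the additive group on $\KK^7$ has a categorical quotient among the,
possibly nonseparated, constructible spaces considered there.
The final step of the above proof shows that it has none. The action is
homogeneous for a positive grading, so the homogeneous Taylor components of
an invariant germ at the origin are invariant polynomials. If the quotient
existed, its local ring at the image of the origin would be noetherian, and
the algebra of invariants would be finitely generated.
By~\cite{Rob}, it is not.
\end{remark}

\end{document}
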